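\documentclass[notitlepage,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{{\sc Claim}}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\UD}{U\!D}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\title{Strategic Simplicity of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A mechanism is strategically simple if agents can find optimal strategies from their first-order beliefs. B\"orgers and Li showed that, when the domains of utility functions and of beliefs are rich, these mechanisms are the local dictatorships. We characterize strategic simplicity on every domain of utility functions, and we determine exactly how many orders of belief a finite mechanism without redundant strategies requires. On generic domains, which include the rich ones and may be finite, this number is zero, one, or infinite: a mechanism that requires only finitely many orders is already a local dictatorship. With quasi-linear preferences every finite number occurs. If agents regard the others' preferences as independent, the local dictatorship theorem is false, and we give the characterization that replaces it.
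\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A designer who asks less reasoning of the participants in a mechanism usually has fewer mechanisms to choose from. Dominant strategy mechanisms ask for no beliefs at all. B\"orgers and Li \cite{BL} (henceforth BL) call a mechanism ``strategically simple'' if it asks only for first-order beliefs, that is, beliefs about the other agents' preferences. A take-it-or-leave-it offer is an example. The seller must estimate the buyer's value, but she can ignore what the buyer thinks about her. One would expect the designer to gain further mechanisms with each further order of belief that she is willing to ask for. We show that for generic preferences she does not.

The main theorem of BL identifies the strategically simple mechanisms with the ``local dictatorships.'' In such a mechanism, once preferences are fixed and dominated strategies are set aside, a single agent controls the outcome. The theorem has three limitations, all of which BL point out and leave open. First, the domain must contain, with any utility function, all others that rank the outcomes in the same way. This excludes finite domains and risk neutrality. Second, the theorem says nothing about mechanisms in which second-order beliefs, or beliefs up to some other finite order, suffice. Third, all beliefs must be admissible, which excludes the usual assumption of independent preferences. We take up these limitations in turn.

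Theorem \ref{thm:sep} removes every assumption on utility functions. A mechanism is strategically simple if and only if, on undominated strategies, each agent's payoff is the sum of a term that she controls and a term that the others control.

Theorem \ref{thm:depth} deals with all orders of belief, again on an arbitrary domain. Call two strategies a ``margin'' if some belief leaves an agent choosing between just these two. One margin ``depends on'' a margin of another agent if the way the second is resolved changes the payoff difference across the first. The number of orders of belief that a mechanism requires, which we call its ``depth,'' is the length of the longest chain of such dependences.

Our main result, Theorem \ref{thm:main}, follows because for generic utility functions dependence is mutual. If two agents' choices interact in determining the outcome, then each of them must predict the other, and the chain never ends. On generic domains, therefore, finite depth, strategic simplicity, and local dictatorship are the same property. BL's theorem is a special case, and the statement about finite depth is new on their domains too. With quasi-linear preferences, payments can make dependence one-sided, and every finite depth occurs.

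For independent beliefs the natural conjecture turns out to be false. Theorem \ref{thm:counter} gives a three-agent mechanism that is strategically simple for independent beliefs, and whose outcomes no local dictatorship can replicate. Theorem \ref{thm:linked} gives the correct characterization. It also shows that, on generic domains, local dictatorship survives among the strategies that are actually chosen as strict best replies, at every finite order.

We set up the model in Section \ref{sec:def} and work through an example in Section \ref{sec:ex}. Section \ref{sec:char} states the general results. Quasi-linear preferences are the subject of Section \ref{sec:ql}, and independent beliefs that of Section \ref{sec:ind}. We describe earlier work in Section \ref{sec:lit} and remaining questions in Section \ref{sec:disc}. Proofs are in the appendices.

\section{Definitions}\label{sec:def}

The agents are $1,\ldots,n$, where $n\geq2$, and $A$ is a finite set of outcomes. A mechanism is a map $g:S\to A$, where $S=\prod_iS_i$ is a product of finite strategy sets. A ``domain'' is a product $\bU=\prod_i\bU_i$ of arbitrary non-empty sets $\bU_i\subseteq\R^A$ of von Neumann--Morgenstern utility functions. Indifferences are allowed. Outcomes may be lotteries and may include payments.

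We abbreviate $u_i(g(s))$ to $u_i(s)$. For $p\in\R^{S_{-i}}$ we write $u_i(s_i,p)=\sum_{y\in S_{-i}}p(y)u_i(s_i,y)$. A ``strategic belief'' is an element of $\Delta(S_{-i})$, and $\delta_y$ is the point mass at $y$. The set $\UD_i(u_i)$ consists of the strategies that are not weakly dominated by a pure or mixed strategy. By Pearce \cite[Lemma 4]{Pearce}, these are exactly the best replies to full-support strategic beliefs. Taking limits, every strategic belief has an undominated best reply.

A strategy is ``essential'' for $u_i$ if it is the unique best reply to some strategic belief. The essential strategies form a set $E_i(u_i)\subseteq\UD_i(u_i)$. We write $\UD(u)$, $\UD_{-i}(u_{-i})$, $E(u)$, and so on, for products of such sets. The following conditions exclude redundant strategies. We assume them only where we say so.
\begin{itemize}
\item[(C1)] Every strategy of every agent $i$ is undominated for some $u_i\in\bU_i$.
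\item[(C2)] Every strategy of every agent $i$ is essential for some $u_i\in\bU_i$.
\item[(C3)] For every $i$ and $u_i\in\bU_i$, distinct strategies $s_i$ have distinct payoff vectors $(u_i(s_i,y))_{y\in S_{-i}}$.
\end{itemize}
A mechanism is ``reduced'' if it satisfies (C2) and (C3), and hence also (C1).

A ``utility belief'' of agent $i$ is a finitely supported distribution on $\bU_{-i}$. A ``joint belief'' is a finitely supported distribution on the pairs $(u_{-i},y)$ with $y\in\UD_{-i}(u_{-i})$. A strategic belief is ``compatible'' with a utility belief if the two are the marginals of some joint belief. Let $\bM_i$ be a non-empty set of admissible utility beliefs. Until Section \ref{sec:ind}, all utility beliefs are admissible.

\begin{definition}[BL]
A ``robust best reply'' for $(u_i,\mu)$ is a strategy in $\UD_i(u_i)$ that is a best reply to every strategic belief compatible with $\mu$. A mechanism is ``strategically simple'' if a robust best reply exists for all $i$, $u_i\in\bU_i$, and $\mu\in\bM_i$.
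\end{definition}

BL allow Borel beliefs. This makes no difference, because compatibility depends only on the probabilities of the finitely many values of $\UD_{-i}(u_{-i})$.

To discuss higher orders we need types. A ``type space'' gives each agent a finite set of types. Each type $t_i$ has a utility function in $\bU_i$ and a belief about the others' types. Let $h^0(t_i)$ be the utility function of $t_i$. Let $h^{m+1}(t_i)$ consist of this utility function and the distribution of $(h^m(t_j))_{j\neq i}$ under the belief of $t_i$. Thus $h^k(t_i)$ records preferences and beliefs up to order $k$. It does not change if we take a disjoint union of type spaces, or add types to which the existing ones give probability zero.

\begin{definition}
A ``solution of order $k$'' assigns a strategy to every type in every type space so that:
\begin{itemize}
\item[(i)] two types of an agent with the same $h^k$ receive the same strategy, even if they belong to different type spaces;
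\item[(ii)] in each type space the assignment is a Bayesian equilibrium.
\end{itemize}
It has ``full range'' if every strategy is assigned to some type. The ``depth'' of a mechanism is the least $k$ for which it has a full-range solution of order $k$, and is infinite if there is no such $k$.
\end{definition}

This is a weak sense in which $k$ orders of belief suffice. One equilibrium is enough, and ties may be broken in any convenient way. Full range ensures that we study the whole mechanism rather than a part of it. Any solution becomes a full-range solution when the strategies that it never uses are deleted.

\begin{definition}
Let $D=\prod_iD_i\subseteq S$. The mechanism is ``dictatorial on $D$'' if there is an agent whose strategy alone determines $g$ on $D$. It is a ``local dictatorship'' if it is dictatorial on $\UD(u)$ for every $u\in\bU$.
\end{definition}

\begin{remark}\label{rem:BL}
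Call a domain ``rich'' if each $\bU_i$ consists of all utility functions, normalized to have minimum $0$ and maximum $1$, that represent some ranking in a given set of strict rankings of $A$. Theorem 1 of BL assumes a rich domain, unrestricted beliefs, (C1), and that no two strategies are duplicates, in the sense of always giving the same outcome. It states that a mechanism is strategically simple if and only if, for each profile of rankings, it is dictatorial on the strategies that no pure strategy weakly dominates.

Under these assumptions the mechanism is reduced, and BL's condition is local dictatorship in our sense. Condition (C3) is clear. The rest follows from an observation of B\"orgers \cite{Borgers93} and BL, for which we give a short proof. List the outcomes from worst to best as $a_1,a_2,\ldots$, and let $u_i^*(a_l)=-N^{-l}$ with $N>|S_{-i}|$. Suppose no pure strategy weakly dominates $s_i$, and give each $y\in S_{-i}$ the weight $1/|u_i^*(s_i,y)|$. Then $s_i$ earns $-|S_{-i}|$. Every other strategy is worse than $s_i$ against some $y$, and so earns at most $-N$. Thus all such $s_i$ are essential for the single utility function $u_i^*$, and hence for its normalization.
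\end{remark}

\section{An Example}\label{sec:ex}

Each of two agents takes a decision $x_i\in\{0,1\}$ and simultaneously makes a guess $b_i\in\{0,1\}$ about the decision of the other agent $j$. A correct guess wins one dollar from the other agent. Net winnings are therefore $\pi_i=\one[b_i=x_j]-\one[b_j=x_i]$, and an outcome is a triple $(x_1,x_2,\pi_1)$. Agent $i$ has two possible utility functions, indexed by $\theta_i\in\{0,1\}$:
\[
u_i=10\cdot\one[x_i=\theta_i]+\tfrac{1}{10}x_j+\phi_i(\pi_i).
\]
Here $\phi_i(1)=1$, $\phi_i(0)=0$, and $\phi_i(-1)=-\ell_i$ for a fixed $\ell_i\in[1,2]$. The term $x_j/10$ serves only to remove indifferences.

The undominated strategies combine $x_i=\theta_i$ with either guess. Both are essential, and the mechanism is reduced. Both guesses affect the outcome, so the mechanism is not a local dictatorship. Agent $i$'s gain from guessing correctly is $1$ if the other agent is wrong, and $\ell_i$ if the other agent is right.

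If $\ell_1=\ell_2=1$, both agents are risk neutral. Each simply guesses the other's more likely preference. The mechanism is strategically simple, so BL's theorem does not extend verbatim to all domains.

If $\ell_1>\ell_2=1$, agent 2 still needs only his first-order belief. Agent 1 now cares whether agent 2 will be right, and needs a belief about his belief. The depth is two. If $\ell_1,\ell_2>1$, each agent must predict the other's guess, and the depth is infinite. Theorem \ref{thm:depth} will confirm these statements.

\section{Characterization}\label{sec:char}

We begin with first-order beliefs. A function $F$ is ``separable for $i$'' on $D_i\times D_{-i}$ if it can be written there as $F(s_i,y)=F_1(s_i)+F_2(y)$.

\begin{theorem}\label{thm:sep}
On any domain, a mechanism that satisfies {\rm(C1)} is strategically simple if and only if, for every $u\in\bU$ and every $i$, the payoff $u_i$ is separable for $i$ on $\UD(u)$. The ``if'' part holds without {\rm(C1)}.
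\end{theorem}

We call this property ``local separability.'' The others' choices among their undominated strategies may help or hurt agent $i$, but they may not change the payoff differences between her own undominated strategies. Local dictatorship is the case in which one of the two terms is constant for every agent.

\begin{corollary}\label{cor:conn}
If every $\bU_i$ is connected, then a strategically simple mechanism that satisfies {\rm(C1)} is a dominant strategy mechanism.
\end{corollary}

The corollary is driven by indifferences. A buyer whose value equals the price may accept or reject, and the seller may consider this value likely. To go beyond dominant strategies one must exclude such knife-edge values, as BL do in their analysis of bilateral trade.

We turn to higher orders. A ``rectangle'' of two agents $i\neq j$ is a list $Q=(s,s';x,x';z)$ with $s,s'\in S_i$, with $x,x'\in S_j$, and with $z$ a profile of strategies of the remaining agents. For a real- or vector-valued function $F$ on $S$ put
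\[
\square_QF=F(s,x,z)-F(s',x,z)-F(s,x',z)+F(s',x',z).
\]
This expression treats the two agents symmetrically.

\begin{definition}
A ``margin'' of agent $i$ consists of a utility function $u_i\in\bU_i$ and two distinct strategies $s,s'\in E_i(u_i)$ that are the only essential best replies to some full-support strategic belief. It ``depends on'' a margin $(u_j,\{x,x'\})$ of an agent $j\neq i$ if $\square_Qu_i\neq0$ for some rectangle $Q=(s,s';x,x';z)$. A ``chain of length $m$'' is a sequence of $m$ margins, not necessarily distinct, in which each margin but the last depends on the next.
\end{definition}

\begin{theorem}\label{thm:depth}
On any domain, the depth of a reduced mechanism is the supremum of the lengths of its chains, and is zero if there are no margins. More precisely, let $k\geq0$.
\begin{enumerate}
\item A mechanism that satisfies {\rm(C3)} and has a full-range solution of order $k$ has no chain of length $k+1$.
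\item If a reduced mechanism has no chain of length $k+1$, there is a tie-breaking rule with the following property. In any type space, give each type any strategy that is essential for its utility function, and then let all types switch simultaneously to best replies $k$ times. The result is independent of the initial strategies, and defines a full-range solution of order $k$.
\end{enumerate}
\end{theorem}

Part (2) shows that our weak requirement implies a strong one. If any full-range equilibrium uses only $k$ orders of belief, then agents can compute one in $k$ steps without agreeing on where to start.

In the example there is one margin for each utility function. The margins of agent $i$ depend on those of agent $j$ exactly when $\ell_i\neq1$. This gives the depths one, two, and infinity in the three cases. The first two cases rest on the coincidence $\phi_i(1)+\phi_i(-1)=2\phi_i(0)$. We now exclude coincidences of this kind.

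\begin{definition}
A utility function is ``generic'' if $u_i(a)+u_i(d)=u_i(b)+u_i(c)$ holds only when $(a,d)=(b,c)$ or $(a,d)=(c,b)$. A domain is ``generic'' if, for every $i$, each member of $\bU_i$ is one-to-one and is a limit of generic members of $\bU_i$.
\end{definition}

The utility functions that are not generic lie in finitely many hyperplanes, and normalization does not affect genericity. Hence every rich domain is generic. So is every open domain without indifferences, however small, and so is almost every finite domain.

\begin{theorem}\label{thm:main}
Let the domain be generic.
\begin{enumerate}
\item A mechanism that satisfies {\rm(C1)} is strategically simple if and only if it is a local dictatorship.
\item Every mechanism with a full-range solution of finite order is a local dictatorship.
\item For a reduced mechanism the following are equivalent: its depth is finite; its depth is at most one; it is strategically simple; it is a local dictatorship.
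\end{enumerate}
\end{theorem}

By Remark \ref{rem:BL}, part (1) contains BL's theorem, and part (3) applies to every mechanism that their theorem covers. Part (2) uses none of (C1)--(C3). Take any mechanism and any solution of finite order, and delete the strategies that the solution never uses. What remains is a local dictatorship, and is therefore strategically simple. On a generic domain, a designer who is willing to rely on beliefs of order ten thus has no more mechanisms to choose from than one who relies only on first-order beliefs.

\section{Quasi-Linear Preferences}\label{sec:ql}

Let $X$ be a finite set of public decisions. A mechanism now specifies a lottery $q(s)\in\Delta(X)$ and payments $\tau_i(s)\in\R$. Agent $i$'s payoff is $v_i\cdot q(s)-\tau_i(s)$, where her valuation $v_i$ lies in a given subset of $\R^X$. Such domains are typically not generic, because money enters linearly.

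Fix a mechanism. Call $v_i$ ``regular'' if $v_i\cdot\square_Qq\neq\square_Q\tau_i$ for every rectangle $Q$ of $i$ and another agent with $\square_Qq\neq0$. This excludes only finitely many hyperplanes in $\R^X$. We say that $q$ is a ``random dictatorship'' on $D=\prod_iD_i$ if there are weights $\lambda_i\geq0$ summing to one, and maps $q_i:D_i\to\Delta(X)$, such that $q(s)=\sum_i\lambda_iq_i(s_i)$ on $D$. If decisions are deterministic, this means that one agent dictates the decision on $D$.

\begin{proposition}\label{prop:ql}
Suppose that all admissible valuations are regular.
\begin{enumerate}
\item A mechanism that satisfies {\rm(C1)} is strategically simple if and only if, on every set $\UD(u)$, the decision rule $q$ is a random dictatorship and each $\tau_i$ is separable for $i$.
\item If a reduced mechanism has finite depth, then $q$ is a random dictatorship on every set $E(u)$. If moreover there are no payments, or if $n=2$ and $\tau_1+\tau_2=0$, then the depth is at most one.
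\end{enumerate}
\end{proposition}

Risk neutrality thus leaves local dictatorship over decisions intact, apart from randomization, and the new freedom lies in the payments. With unrestricted payments there is no bound on finite depth.

\begin{proposition}\label{prop:all}
For every $k\geq1$ there are a two-agent quasi-linear domain and a reduced mechanism of depth $k$ for which all valuations are regular.
\end{proposition}

\section{Independent Beliefs}\label{sec:ind}

We now let $\bM_i$ be a proper subset of the utility beliefs. The leading case is that of ``independent beliefs,'' where $\bM_i$ consists of the product distributions. This is no restriction when $n=2$. For all larger $n$ it invalidates BL's theorem.

\begin{theorem}\label{thm:counter}
For every $n\geq3$ there are a rich domain and a reduced mechanism with the following properties.
\begin{enumerate}
\item The mechanism is strategically simple for independent beliefs, but it is not a local dictatorship.
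\item For each agent there is a finite set of pairs $(u_i,\mu_i)$, each with $\mu_i$ independent and with a unique robust best reply, such that no local dictatorship on the same domain has robust best replies for these pairs that produce the same outcomes at all profiles of pairs.
\end{enumerate}
\end{theorem}

In the construction, each of two agents has a preference for which one strategy is undominated although independent beliefs never call for it. Local dictatorship fails where these two strategies meet. They cannot be deleted, because other preferences need them.

Our positive results cover more than independence.

\begin{definition}\label{def:linked}
The set $\bM_i$ is ``linked'' if, for all $\mu^0,\mu^1\in\bM_i$ and every finite non-empty $Z\subseteq\bU_{-i}$, there is a continuous path $(\mu^\alpha)_{\alpha\in[0,1]}$ from $\mu^0$ to $\mu^1$ in $\bM_i$, supported on one finite set, such that $\mu^\alpha$ is positive on all of $Z$ whenever $0<\alpha<1$.
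\end{definition}

Independent beliefs are linked. For the marginal on $\bU_j$ take $(1-\alpha)^2\mu_j^0+\alpha^2\mu_j^1+2\alpha(1-\alpha)\rho_j$, where $\rho_j$ is uniform on the projection of $Z$. On a finite domain, every path-connected set of full-support beliefs is linked, however small it is.

Call a joint belief ``cautious'' if its utility belief lies in $\bM_i$ and the following holds. For each set $D$ of the form $\UD_{-i}(\cdot)$, there is a $u_{-i}$ with $\UD_{-i}(u_{-i})=D$ such that every pair $(u_{-i},y)$ with $y\in D$ has positive probability. Let $B_i(u_i)$ be the set of best replies to cautious joint beliefs. Under (C1) it is contained in $\UD_i(u_i)$, with equality if beliefs are unrestricted.

\begin{theorem}\label{thm:linked}
Suppose that every $\bM_i$ is linked.
\begin{enumerate}
\item On any domain, a mechanism that satisfies {\rm(C1)} is strategically simple if and only if, for every $u\in\bU$ and every $i$, the payoff $u_i$ is separable for $i$ on $B_i(u_i)\times\UD_{-i}(u_{-i})$.
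\item Let the domain be generic. Consider a solution of finite order that is defined only on the type spaces in which all utility beliefs are admissible. Let $C_i(u_i)$ be the set of strategies that it assigns to some type with utility function $u_i$ as that type's unique best reply. Then the mechanism is dictatorial on $C(u)$ for every $u\in\bU$.
\end{enumerate}
\end{theorem}

Part (2) applies in particular to any selection of robust best replies, which is a solution of order one. It preserves a central implication of BL's theorem. Given preferences, and leaving aside types who are indifferent, the outcome responds to the beliefs of at most one agent.

\begin{remark}\label{rem:full}
In part (2) a type may think that the others' beliefs are correlated, even if their preferences are not. This possibility is needed. Suppose each of two chairs names one of her own two voters, and a proposal passes if and only if both named voters approve it. If all types regard the others' \emph{types} as independent, it is an equilibrium for voters to vote sincerely, and for each chair to name the voter more likely to agree with her. This uses only first-order beliefs. Yet both chairs affect the outcome when each has one voter in favor and one against.
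\end{remark}

\section{Related Literature}\label{sec:lit}

The closest work is BL, and Li \cite{Li} places it within the wider literature on simplicity. We take two ideas from BL's proof. The first is to move along a path of beliefs and exploit the indifferences at which the best reply changes (their Claims A.1 and A.2). The second is that a utility function with distinct utility differences turns equalities of payoffs into equalities of outcomes (their Claims A.3 and A.4). Theorem \ref{thm:sep} and the first parts of Theorems \ref{thm:main} and \ref{thm:linked} refine these arguments. We know of no earlier version of the formula for depth, of its collapse on generic domains, or of Theorem \ref{thm:counter}.

Our lower bound on depth is an infection argument in the tradition of Rubinstein \cite{Rubinstein}. Weinstein and Yildiz \cite{WY04,WY11} fix an equilibrium and construct types who agree up to a finite order but act differently. We follow them in this, and in the use of a full-range assumption. Their results concern rich spaces of payoff uncertainty or games with intervals of actions, and describe the actions that a given finite-order belief leaves possible. We ask which finite mechanisms admit an equilibrium of a given order.

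Gossner and Veiel \cite{GV} show that the hierarchies of interim correlated rationalizability in any finite game are generated by a finite automaton. Their setting is more general than private values. Their object is the sequence of sets of best replies, whereas a solution in our sense may break ties, and our criterion uses only pairwise payoff comparisons.

Oll\'ar and Penta \cite{OP} approach full implementation by using transfers to design a network of strategic externalities among agents. Our dependence relation is similar in spirit, with margins in the place of agents. The mechanism behind Proposition \ref{prop:all} is a binary version of the familiar device of betting on other agents' bets; see Dekel, Fudenberg, and Morris \cite{DFM}.

As BL note, particular quasi-linear mechanisms that need only first-order beliefs appear in Cr\'emer and Riordan \cite{CR} and in Chen and Li \cite{CL}. Theorem \ref{thm:sep} and Proposition \ref{prop:ql} describe the class of finite strategically simple mechanisms in such environments.

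\section{Discussion}\label{sec:disc}

Like BL, we have considered only finite mechanisms. Our proofs use finiteness when they locate a belief at which the best reply jumps. We do not know whether Theorem \ref{thm:main} extends to infinite strategy sets.

Theorem \ref{thm:depth} assumes (C3). If two strategies are equivalent for one agent but not for the others, the choice between them can act as a costless message, and depth may depend on how that message is used. Theorem \ref{thm:sep} covers this case for strategic simplicity, and it does not arise on generic domains. We have no formula for depth in this case.

Finally, the types that we construct need not have a common prior, and we have not determined the effect of imposing one. Remark \ref{rem:full} shows that independence of entire types admits mechanisms with a multiplicative rather than an additive structure. Characterizing these mechanisms is an open problem.

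\appendix

\section{Proof of Theorem \ref{thm:sep}}

\begin{lemma}\label{lem:switch}
Fix $u_i$ and $y,y'\in S_{-i}$. Put $w=\delta_y-\delta_{y'}$ and $f(s)=u_i(s,w)$. Let $(p^\alpha)_{\alpha\in[0,1]}$ be a continuous path of strategic beliefs, each positive at $y$ and $y'$. Suppose $f$ takes different values at some best reply to $p^0$ and some best reply to $p^1$. Then there is an $\alpha$ such that, for all small $\eps>0$, we have $f(s^+)>f(s^-)$ whenever $s^+$ is a best reply to $p^\alpha+\eps w$ and $s^-$ is a best reply to $p^\alpha-\eps w$.
\end{lemma}

\begin{proof}
For each value $c$ of $f$, let $J_c$ be the set of $\alpha$ such that some best reply $s$ to $p^\alpha$ has $f(s)=c$. These finitely many closed sets cover $[0,1]$, and at least two are non-empty. By connectedness, two of them share a point $\alpha$. Thus $f$ is not constant on the best replies to $p^\alpha$. For small $\eps$, the best replies to $p^\alpha+\eps w$ are those best replies to $p^\alpha$ at which $f$ is largest. The best replies to $p^\alpha-\eps w$ are those at which it is smallest.
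\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Assume local separability, and fix $u_i$ and $\mu$. For $s,s'\in\UD_i(u_i)$, the difference $u_i(s,y)-u_i(s',y)$ is constant on each set $\UD_{-i}(u_{-i})$. Hence $u_i(s,p)-u_i(s',p)$ is the same for all $p$ compatible with $\mu$. All these beliefs therefore rank $\UD_i(u_i)$ in the same way. Each of them has an undominated best reply, so a top-ranked strategy is a robust best reply.

Conversely, suppose separability fails for $i$ at $u$. Then there are $s,s'\in\UD_i(u_i)$ and $y,y'\in\UD_{-i}(u_{-i})$ with $f(s)\neq f(s')$, in the notation of Lemma \ref{lem:switch}. Choose full-support beliefs to which $s$ and $s'$ are best replies, and apply the lemma to the segment between them. We obtain strategic beliefs $p^\alpha\pm\eps w$ with no common best reply.

By (C1) we can label each element of $S_{-i}$ with a utility profile for which it is undominated. Use the label $u_{-i}$ for both $y$ and $y'$. Then $p^\alpha+\eps w$ and $p^\alpha-\eps w$ induce the same distribution $\mu$ of labels, and both are compatible with $\mu$. So $(u_i,\mu)$ has no robust best reply.
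\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conn}]
Fix $u_i$ and $s,s'\in\UD_i(u_i)$. By Theorem \ref{thm:sep}, the difference $u_i(s,y)-u_i(s',y)$ has a single value $\psi(u_{-i})$ on $\UD_{-i}(u_{-i})$. If $u_j'$ is close to $u_j$, a best reply of $u_j'$ to the uniform belief is also a best reply of $u_j$, so $\UD_j(u_j')$ meets $\UD_j(u_j)$. Hence $\psi$ is locally constant on the connected set $\bU_{-i}$, and therefore constant. By (C1) the payoff difference is constant on $S_{-i}$. It is zero because $s$ and $s'$ are both undominated. Thus all undominated strategies have the same payoff vector. Since every belief has an undominated best reply, they are dominant.
\end{proof}

\section{Proof of Theorem \ref{thm:depth}}

Assume (C3) throughout this appendix. For each $i$ and $u_i$, choose a full-support strategic belief $r$ against which all strategies have different payoffs. This is possible because only finitely many hyperplanes through the origin must be avoided. Among the best replies to $p$, let $\beta(p)$ be the one that does best against $r$. This is our tie-breaking rule. A ``walk'' for $u_i$ is a finite sequence of strategies in which any two consecutive terms form a margin with $u_i$. It may consist of a single strategy.

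\begin{lemma}\label{lem:geo}
Fix $i$ and $u_i$.
\begin{itemize}
\item[(a)] The strategy $\beta(p)$ is essential for every strategic belief $p$.
\item[(b)] The payoff vector of an undominated strategy is a convex combination of payoff vectors of essential strategies.
\item[(c)] Let $s,s'$ be the only essential best replies to a full-support belief $p$. Let $w=\delta_y-\delta_{y'}$ satisfy $u_i(s,w)>u_i(s',w)$. For small $\eps>0$, the unique best reply to $p+\eps w$ is $s$, and the unique best reply to $p-\eps w$ is $s'$.
\item[(d)] For any strategic beliefs $p,p'$, there is a walk from $\beta(p)$ to $\beta(p')$ all of whose margins $\{s,s'\}$ satisfy $u_i(s,p'-p)\neq u_i(s',p'-p)$. In particular, any two essential strategies are joined by a walk.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For small $\eps>0$, the strategy $\beta(p)$ is the unique best reply to $(p+\eps r)/(1+\eps)$.

(b) Let $s$ be undominated. By (a), against every belief some essential strategy does at least as well as $s$. By the minimax theorem, one mixture of essential strategies does at least as well as $s$ against every $y$. Since $s$ is undominated, equality holds for every $y$.

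(c) For small $\eps$, the strategy $s$ is strictly better than every other essential strategy on a neighborhood of the full-support belief $p+\eps w$. By (a) it is a best reply throughout this neighborhood. Let $\tilde s$ be any best reply to $p+\eps w$. The linear function $u_i(s,\cdot)-u_i(\tilde s,\cdot)$ vanishes at an interior point of the simplex and is non-negative near it. It therefore vanishes on the simplex, and $\tilde s=s$ by (C3). The argument for $s'$ is the same.

(d) The payoff vectors of three distinct essential strategies are not collinear, since the middle one could never be a unique best reply. So the vectors in $\R^{S_{-i}}$ against which the three tie form a subspace $L$ of codimension two, and $L+\R(p'-p)$ is a proper subspace.

Fix a small $\eps>0$. For all $\rho$ in an open set of strictly positive vectors around $\eps r$, the unique optimal strategies against $p+\rho$ and $p'+\rho$ are $\beta(p)$ and $\beta(p')$. Choose such a $\rho$ so that $p+\rho$ lies in none of the subspaces $L+\R(p'-p)$, and so that no two strategies tie against $p+\rho$.

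Along the segment from $p+\rho$ to $p'+\rho$, the payoffs of the essential strategies are distinct affine functions, no three of which agree at any point. Their upper envelope has finitely many kinks. At each kink exactly two essential strategies are optimal, and their slopes $u_i(\cdot,p'-p)$ differ. Rescaling that point to a probability vector and using (a) shows that the two form a margin. The successive optimal strategies are the required walk. The last assertion holds because every essential strategy equals $\beta(p)$ for some $p$.
\end{proof}

For part (1), fix a full-range solution of order $k$. For every agent $l$ and strategy $s_l$, choose a type $t_l[s_l]$ that plays $s_l$. By taking a disjoint union we may place all these types in one type space. We can then ``realize'' any $u_i$ and any strategic belief $p$. To do so, add a type with utility function $u_i$ that gives probability $p(y)$ to $(t_l[y_l])_{l\neq i}$. The solution must assign this type a best reply to $p$.

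\begin{claim}\label{cl:lower}
If the margin $(u_i,\{s,s'\})$ begins a chain of length $m+1$, then there are two types with utility function $u_i$ and the same $h^m$, of which one plays $s$ and the other plays $s'$.
\end{claim}

\begin{proof}
For $m=0$, realize beliefs to which $s$ and $s'$ are the unique best replies.

Let $m\geq1$, and let $(u_j,\{x,x'\})$ be the second margin of the chain. By induction we may choose $t_j[x]$ and $t_j[x']$ to have the same $h^{m-1}$. By the definition of dependence there is a $z$ such that $w=\delta_{(x,z)}-\delta_{(x',z)}$ satisfies $u_i(s,w)\neq u_i(s',w)$. Let $p$ be a full-support belief whose essential best replies are $s$ and $s'$. Realize $p+\eps w$ and $p-\eps w$ for small $\eps$. By Lemma \ref{lem:geo}(c), one of the new types plays $s$ and the other plays $s'$. Their beliefs differ only in how they divide probability between two type profiles with the same values of $h^{m-1}$. So they have the same $h^m$.
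\end{proof}

A chain of length $k+1$ would give two types with the same $h^k$ and different strategies. This proves part (1).

For part (2), define the ``height'' of a margin as the greatest length of a chain that it begins. All heights lie between $1$ and $k$. Consider two type spaces, possibly equal, with initial assignments $\gamma^0$ and $\tilde\gamma^0$ of essential strategies. Let $\gamma^m$ and $\tilde\gamma^m$ be the assignments after $m$ rounds of best replies, with ties broken by $\beta$.

\begin{claim}\label{cl:upper}
If $h^m(t_i)=h^m(\tilde t_i)$, then $\gamma^m(t_i)$ and $\tilde\gamma^m(\tilde t_i)$ are joined by a walk, for the common utility function $u_i$, whose margins all have height at least $m+1$.
\end{claim}

\begin{proof}
For $m=0$ this is Lemma \ref{lem:geo}(d). Let $m\geq1$, and let $p$ and $p'$ be the strategic beliefs of $t_i$ under $\gamma^{m-1}$ and of $\tilde t_i$ under $\tilde\gamma^{m-1}$. The two types give the same probability to each profile of values of $h^{m-1}$. We can therefore couple their beliefs so that matched opponents always have the same $h^{m-1}$.

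It follows that $p'-p$ is a weighted sum of vectors $\delta_{y'}-\delta_y$ in which, by induction, each $y_j$ is joined to $y_j'$ by a walk with margins of height at least $m$. Follow these walks one agent and one step at a time. This writes $p'-p$ as a linear combination of vectors
\[
w=\delta_{(x,z)}-\delta_{(x',z)},
\]
where $\{x,x'\}$ belongs to a margin of some $j\neq i$ with height at least $m$.

Now take the walk from $\beta(p)$ to $\beta(p')$ given by Lemma \ref{lem:geo}(d). Each of its margins $\{s,s'\}$ has $u_i(s,p'-p)\neq u_i(s',p'-p)$, and hence $u_i(s,w)\neq u_i(s',w)$ for one of these vectors $w$. It thus depends on a margin of height at least $m$, and its own height is at least $m+1$.
\end{proof}

No margin has height $k+1$. So $h^k(t_i)=h^k(\tilde t_i)$ implies $\gamma^k(t_i)=\tilde\gamma^k(\tilde t_i)$. Thus $\gamma^k(t_i)$ depends only on $h^k(t_i)$, and not on the type space or the initial assignment. By Lemma \ref{lem:geo}(a) we may take $\tilde\gamma^0=\gamma^1$. This gives $\gamma^{k+1}=\gamma^k$, so $\gamma^k$ is an equilibrium, and we have a solution of order $k$.

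To check full range, take $S_i$ as agent $i$'s set of types. By (C2) we can give type $s_i$ a utility function and a belief on $S_{-i}$ for which $s_i$ is the unique best reply. The assignment in which type $s_i$ plays $s_i$ is unchanged by best replies, so the solution coincides with it. \qed

\section{Proof of Theorem \ref{thm:main}}

The next two lemmas will also be used in later appendices.

\begin{lemma}\label{lem:dict}
Let $D=\prod_iD_i\subseteq S$ be non-empty and let $X$ be finite. Suppose $q:D\to\Delta(X)$ satisfies $\square_Qq=0$ for every rectangle in $D$. Then $q$ is a random dictatorship on $D$. If all values of $q$ are point masses, one agent's strategy determines $q$ on $D$.
\end{lemma}

\begin{proof}
Fix $s^0\in D$. The difference $q(s_i,y)-q(s_i^0,y)$ is unchanged when one coordinate of $y$ changes, so it is a function $d_i(s_i)$ of $s_i$ alone. Its entries sum to zero. Changing one strategy at a time gives $q(s)=q(s^0)+\sum_id_i(s_i)$.

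Let $c_i$ be the entrywise minimum of $d_i$ over $D_i$. Then $c=q(s^0)+\sum_ic_i$ is the entrywise minimum of $q$ over $D$, so $c\geq0$. We have
\[
q(s)=\bigl(c+d_1(s_1)-c_1\bigr)+\sum_{i>1}\bigl(d_i(s_i)-c_i\bigr).
\]
The $i$th summand is non-negative, depends only on $s_i$, and has a total mass $\lambda_i$ that does not depend on $s_i$. It therefore has the form $\lambda_iq_i(s_i)$. If $q(s)$ is always a point mass, then $q(s)=q_i(s_i)$ for any $i$ with $\lambda_i>0$.
\end{proof}

\begin{lemma}\label{lem:mutual}
Assume {\rm(C3)} and that the lengths of chains are bounded. Let $u\in\bU$, and let $F$ be a vector-valued function on $S$. Suppose that, for every rectangle $Q$ of any two agents $i$ and $j$, $\square_QF\neq0$ implies both $\square_Qu_i\neq0$ and $\square_Qu_j\neq0$. Then $\square_QF=0$ for every rectangle in $E(u)$.
\end{lemma}

\begin{proof}
Let $Q=(s,s';x,x';z)$ lie in $E(u)$. By Lemma \ref{lem:geo}(d) there are a walk $s=s^0,\ldots,s^K=s'$ for $u_i$ and a walk $x=x^0,\ldots,x^L=x'$ for $u_j$. Then $\square_QF$ is the sum of the values of $\square F$ on the rectangles $(s^{a-1},s^a;x^{b-1},x^b;z)$. If one of these values were non-zero, the two margins that form its sides would depend on each other. Alternating between them would give arbitrarily long chains.
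\end{proof}

Let $G(s)=\delta_{g(s)}\in\Delta(A)$. For a generic utility function $u_i$ and any rectangle $Q$, the definition of genericity gives
\begin{equation}\label{eq:gen}
\square_Qu_i=0\quad\Longleftrightarrow\quad\square_QG=0.
\end{equation}

\begin{claim}\label{cl:LD}
On a generic domain, a mechanism that satisfies {\rm(C3)} and whose chains have bounded length is a local dictatorship.
\end{claim}

\begin{proof}
Fix $u\in\bU$. Being essential is an open condition on the utility function. So there is a nearby profile $u'\in\bU$ of generic utility functions with $E(u)\subseteq E(u')$. By \eqref{eq:gen} and Lemmas \ref{lem:mutual} and \ref{lem:dict}, some agent $d$ dictates on $E(u')$, and hence on $E(u)$.

We now replace $E_i(u_i)$ by $\UD_i(u_i)$, one agent at a time. Suppose $d$ dictates on $E_i(u_i)\times D_{-i}$, and let $\tilde s\in\UD_i(u_i)$. By Lemma \ref{lem:geo}(b), $u_i(\tilde s,\cdot)$ is a convex combination of the vectors $u_i(s,\cdot)$ with $s\in E_i(u_i)$.

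If $i=d$, each of these vectors is constant on $D_{-i}$, and so is $u_i(\tilde s,\cdot)$. Since $u_i$ is one-to-one, $g(\tilde s,\cdot)$ is constant on $D_{-i}$. If $i\neq d$, fix $y\in D_{-i}$. All essential strategies give the same outcome against $y$. This outcome has the same utility as $g(\tilde s,y)$, and therefore equals it. In both cases $d$ dictates on $\UD_i(u_i)\times D_{-i}$.
\end{proof}

{\sc Completing the Proof of Theorem \ref{thm:main}:} Merging duplicate strategies preserves (C1), local separability, and the existence of a full-range solution of a given order. It has no effect on whether a mechanism is a local dictatorship. Since utility functions are one-to-one, the merged mechanism satisfies (C3). So we may assume (C3).

A local dictatorship is locally separable, and hence strategically simple by Theorem \ref{thm:sep}. Conversely, under (C1) a strategically simple mechanism is locally separable. Then no margin depends on another, because by (C1) every rectangle in the definition of dependence lies in $\UD(u)$ for some $u$ that extends $(u_i,u_j)$. Claim \ref{cl:LD} now gives part (1).

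Part (2) follows from Theorem \ref{thm:depth}(1) and Claim \ref{cl:LD}.

For part (3), finite depth implies local dictatorship by part (2), and this implies strategic simplicity. We have just seen that strategic simplicity excludes chains of length two. By Theorem \ref{thm:depth} the depth is then at most one, and in particular finite. \qed

\section{Proofs of Propositions \ref{prop:ql} and \ref{prop:all}}

\begin{proof}[Proof of Proposition \ref{prop:ql}]
(1) The stated conditions imply local separability, and hence strategic simplicity. Conversely, strategic simplicity gives $\square_Qu_i=0$ for every rectangle in $\UD(u)$ that involves $i$. By regularity $\square_Qq=0$, so $q$ is a random dictatorship on $\UD(u)$ by Lemma \ref{lem:dict}. Then $v_i\cdot q$ is separable for $i$, and so is $\tau_i=v_i\cdot q-u_i$.

(2) By Theorem \ref{thm:depth} the lengths of chains are bounded. Regularity allows us to apply Lemma \ref{lem:mutual} with $F=q$, and Lemma \ref{lem:dict} gives the first assertion.

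For the second, suppose a margin of $i$ depends on a margin of $j$ through the rectangle $Q$. If $\square_Qq\neq0$, then $\square_Qu_j\neq0$ by regularity. If $\square_Qq=0$, then $\square_Q\tau_i\neq0$. This is impossible without payments, and with $\tau_j=-\tau_i$ it again gives $\square_Qu_j\neq0$. So the two margins depend on each other, which contradicts finite depth. Hence there is no chain of length two.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:all}]
The agents simultaneously choose bits $b_0,\ldots,b_k$. Agent 1 chooses those with even index and agent 2 those with odd index. The decision is $b_0$. For $m\geq1$, the agent who chooses $b_m$ receives one dollar from the designer if $b_m=b_{m-1}$. Agent 1 values decision $0$ at zero, and decision $1$ at either $+1$ or $-1$. Agent 2 has a single valuation. Agent 1 alone determines the decision, so all valuations are regular.

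If two strategies differ in some $b_m$ with $m\geq1$, their payoff difference varies with $b_{m-1}$. If they differ only in $b_0$, it is a non-zero constant. So (C3) holds.

Best replies are found bit by bit: $b_0$ is agent 1's preferred decision, and $b_m$ is a most likely value of $b_{m-1}$. Hence all strategies of agent 2 are essential, and the essential strategies of agent 1 are those with her preferred $b_0$. This gives (C2). The margins are the pairs of essential strategies that differ in exactly one bit $b_m$ with $m\geq1$. A margin for $b_m$ depends on a margin for $b_{m'}$ if and only if $m'=m-1$. The longest chain thus has length $k$, and Theorem \ref{thm:depth} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}

We take $n=3$. For larger $n$, add agents with one strategy and one ranking each. In this appendix $i\in\{1,2\}$ and $j=3-i$.

\textbf{The mechanism.} Agent 3 chooses $z\in\{0,1,2\}$. Agent $i$ chooses $s_i\in\{o,a,b,c\}$. Put $x_i=0$ if $s_i=o$, and $x_i=1$ otherwise. We call $(x_j,z)$ the ``state'' of agent $i$, and we call the states $(1,0)$ and $(0,i)$ ``critical.'' Agent $i$ is penalized, written $e_i=1$, in the following cases, and otherwise $e_i=0$.
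\begin{center}
\begin{tabular}{|c|c|}\hline
Strategy & States in which it is penalized\\ \hline
$a$ & $(0,0)$\\
$b$ & $(1,i)$\\
$c$ & $(1,0)$ and $(0,i)$\\ \hline
\end{tabular}
\end{center}
The outcome is $(x_1,x_2,z,e_1,e_2)$, and $A$ is the set of all $48$ such vectors. Agent $i$'s choice among $a$, $b$, and $c$ affects only $e_i$.

\textbf{The domain.} Every agent has three strict rankings. We specify them partly, and they may be completed in any way. For each $\theta\in\{0,1,2\}$, agent 3 has a ranking that puts the outcomes with $z=\theta$ above all others. The rankings of agent $i$ are as follows.
\begin{itemize}
\item The ``passive'' ranking puts the outcomes with $x_i=0$ above all others.
\item The ``stubborn'' ranking puts the outcomes with $x_i=1$ above all others. Among them it puts first those with either a critical state and $e_i=1$, or a non-critical state and $e_i=0$.
\item The ``active'' ranking puts the outcomes with $x_i=1$ above all others. It divides them into four tiers, from best to worst: critical state and $e_i=0$; non-critical state and $e_i=0$; non-critical state and $e_i=1$; critical state and $e_i=1$.
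\end{itemize}
The domain is the rich domain generated by these rankings.

\textbf{Proof of part (1).} Agent 3, a passive agent, and a stubborn agent each have a single undominated strategy, namely $\theta$, $o$, and $c$. It is dominant. For an active agent, $o$ is strictly dominated and a penalty is always a loss. Each of $a$, $b$, and $c$ is the unique best reply to a belief that is spread over exactly the states in which it is not penalized. So all three are undominated.

By Remark \ref{rem:BL} the mechanism is reduced. When agents 1 and 2 are active and $\theta=0$, we have $e_i=\one[s_i=c]$ for both agents on undominated strategies. The mechanism is therefore not a local dictatorship.

It remains to find a robust best reply for an active agent $i$. In the states $(0,0)$ and $(1,i)$ we always have $e_j=0$. So the utility losses from a penalty in these states are two fixed numbers $L_a,L_b>0$. By the order of the tiers, every loss from a penalty in a critical state exceeds $L=\max\{L_a,L_b\}$.

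On undominated strategies, $u_j$ determines $x_j$ and $u_3$ determines $z$. Given an independent utility belief, all compatible strategic beliefs thus induce the same product distribution $P$ of the state. It satisfies $P(1,0)P(0,i)=P(0,0)P(1,i)$, and so
\[
\max\{P(1,0),P(0,i)\}\geq\min\{P(0,0),P(1,i)\}.
\]
The expected losses from $a$ and $b$ are $L_aP(0,0)$ and $L_bP(1,i)$. The expected loss from $c$ is at least $L\min\{P(0,0),P(1,i)\}$, which is at least the smaller of these two numbers. Hence the better of $a$ and $b$ is a robust best reply.

\textbf{Proof of part (2).} Fix one utility function for each ranking, and let $\eps>0$ be small. Pair each utility function of agent $i$ with the following independent belief. Agent $j$ is passive with probability $\eps$, stubborn with probability $\eps^2$, and active otherwise. Agent 3 has $\theta=1$ and $\theta=2$ with probability $\eps$ each, and $\theta=0$ otherwise. Pair agent 3's utility functions with any independent belief.

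For active $i$, the expected losses from $a$ and $b$ are $L_a\eps(1-2\eps)$ and $L_b\eps(1-\eps)$. These agree for at most one $\eps>0$. The expected loss from $c$ is at least $L(1-\eps)(1-2\eps)$. We can therefore fix $\eps$ so that, for both $i$, the robust best reply is unique, is $a$ or $b$, and has expected loss greater than $2\eps^2$.

Suppose that some local dictatorship has robust best replies for these pairs that produce the same outcomes at all $27$ profiles. Fix a dictator of that mechanism at the profile (active, active, $\theta=0$), and let $i\in\{1,2\}$ be another agent. We construct a profitable deviation for active $i$ in that mechanism, when the others play the given robust best replies. For each profile of the others, we measure her loss relative to the outcome that the original mechanism would give if she had $x_i=1$ and her penalty were waived.

If active $i$ imitates stubborn $i$, she obtains the outcomes that $c$ gives in the original mechanism. She then suffers a loss only against (active, $0$), (stubborn, $0$), and (passive, $i$). Every belief has an undominated best reply. So by the minimax theorem some mixture of her undominated strategies does at least as well as this imitation against every strategy profile.

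Against (active, $0$), all her undominated strategies give the same outcome, because another agent dictates. This is the outcome of her own robust best reply, and it involves no loss, since $a$ and $b$ are not penalized in state $(1,0)$. The mixture can therefore suffer a loss only against (stubborn, $0$) and (passive, $i$). These have total probability at most $2\eps^2$, and utilities lie in $[0,1]$. So the mixture is strictly better than her robust best reply against a compatible strategic belief, which is a contradiction. \qed

\section{Proof of Theorem \ref{thm:linked}}

Suppose we are given a non-empty set $D_j(u_j)\subseteq S_j$ for every $j$ and $u_j$. A ``$D$-belief'' of agent $i$ is a finitely supported distribution on the pairs $(u_{-i},y)$ with $y\in D_{-i}(u_{-i})$, whose marginal on $\bU_{-i}$ lies in $\bM_i$. It is ``positive at $u_{-i}$'' if it gives positive probability to $(u_{-i},y)$ for every $y\in D_{-i}(u_{-i})$.

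\begin{lemma}\label{lem:path}
Let $\bM_i$ be linked, and let $Z\subseteq\bU_{-i}$ be finite and non-empty. Any two $D$-beliefs $\nu^0,\nu^1$ are joined by a continuous path of $D$-beliefs $\nu^\alpha$ that are positive at every element of $Z$ for $0<\alpha<1$. In particular, every $D$-belief is a limit of $D$-beliefs that are positive at every element of $Z$.
\end{lemma}

\begin{proof}
Join the marginals by a path $\mu^\alpha$ as in Definition \ref{def:linked}. Let $\kappa^0(\cdot|u_{-i})$ and $\kappa^1(\cdot|u_{-i})$ be the conditional distributions of $\nu^0$ and $\nu^1$, chosen arbitrarily on $D_{-i}(u_{-i})$ where they are undefined. Let $\kappa^*(\cdot|u_{-i})$ be uniform on $D_{-i}(u_{-i})$. Take
\[
\nu^\alpha(u_{-i},y)=\mu^\alpha(u_{-i})\bigl[(1-\alpha)^2\kappa^0+\alpha^2\kappa^1+2\alpha(1-\alpha)\kappa^*\bigr](y|u_{-i}).\qedhere
\]
\end{proof}

\textbf{Proof of part (1).} Take $D=\UD$. Let $Z$ contain one profile for each value of $\UD_{-i}(\cdot)$. A $D$-belief that is positive at every element of $Z$ is cautious.

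Assume the separability condition, and fix $u_i$ and $\mu\in\bM_i$. As in the proof of Theorem \ref{thm:sep}, all strategic beliefs compatible with $\mu$ rank $B_i(u_i)$ in the same way. By Lemma \ref{lem:path}, each of them is a limit of marginals of cautious joint beliefs, and so has a best reply in $B_i(u_i)$. A top-ranked element of $B_i(u_i)$ is therefore a robust best reply.

Conversely, suppose the condition fails. Then there are $s,s'\in B_i(u_i)$ and $y,y'\in\UD_{-i}(u_{-i})$ with $f(s)\neq f(s')$, in the notation of Lemma \ref{lem:switch}. Take cautious joint beliefs to which $s$ and $s'$ are best replies. By Lemma \ref{lem:path} they are joined by a path of cautious joint beliefs $\nu^\alpha$. Apply Lemma \ref{lem:switch} to the marginals $p^\alpha$ on $S_{-i}$, and let $\alpha$ be the point that it provides.

Since $\nu^\alpha$ is cautious, it gives positive probability to both $(u_{-i}',y)$ and $(u_{-i}',y')$ for some $u_{-i}'$. Moving a small probability $\eps$ between these pairs, in either direction, leaves the utility belief unchanged. Thus $p^\alpha+\eps w$ and $p^\alpha-\eps w$ are compatible with the same admissible utility belief. They have no common best reply, so the mechanism is not strategically simple.

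\textbf{Proof of part (2).} Let the solution have order $k$. Suppose a type with utility function $u_i$ has the unique best reply $s$. A new type with the same belief and a nearby utility function has the same unique best reply. Hence $C(u)\subseteq C(u')$ for all $u'\in\bU$ near $u$. We may therefore assume that every $u_i$ is generic, and also that $C(u)$ is non-empty.

Let $D_j(u_j')$ be the set of strategies that the solution assigns to types with utility function $u_j'$. Such types exist. To see this, fix one admissible belief for each agent, and take as types $u_j'$ and the finitely many utility functions that occur in these beliefs.

Let $K_i$ be the set of strategies in $D_i(u_i)$ that are best replies, for $u_i$, to some $D$-belief that is positive at $u_{-i}$. Every type's belief, combined with the solution, induces a $D$-belief. A unique best reply survives small changes of the belief, so Lemma \ref{lem:path} gives $C_i(u_i)\subseteq K_i$. By Lemma \ref{lem:dict}, it suffices to show that $\square_QG=0$ for every rectangle in $K=\prod_iK_i$. Suppose that this fails.

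\begin{claim}\label{cl:ind}
For every $m\geq0$ there is a rectangle $Q$ in $K$ with $\square_QG\neq0$ such that, for one of its two agents $j$, the two strategies of $j$ are played by two types with utility function $u_j$ and the same $h^m$.
\end{claim}

\begin{proof}
For $m=0$ this holds because $K_j\subseteq D_j(u_j)$. Suppose it holds for $m$ with $Q=(s,s';x,x';z)$. Here $x$ and $x'$ are played by types $t_j$ and $t_j'$ with the same $h^m$, and $s,s'\in K_i$.

Put $y=(x,z)$ and $y'=(x',z)$. Both lie in $D_{-i}(u_{-i})$. By \eqref{eq:gen} we have $f(s)\neq f(s')$, in the notation of Lemma \ref{lem:switch}. The strategies $s$ and $s'$ are best replies to $D$-beliefs that are positive at $u_{-i}$. By Lemma \ref{lem:path} these are joined by a path of such beliefs. Lemma \ref{lem:switch} now gives two $D$-beliefs $\nu^+$ and $\nu^-$ with three properties. Both are positive at $u_{-i}$. They differ only in how probability is divided between $(u_{-i},y)$ and $(u_{-i},y')$. Any best replies $s^+$ and $s^-$ to them satisfy $f(s^+)>f(s^-)$.

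For each $l\neq i$ and each pair $(u_l',s_l)$ that occurs in the support of these beliefs, choose a type with utility function $u_l'$ that plays $s_l$. For $(u_j,x)$ and $(u_j,x')$ choose $t_j$ and $t_j'$. Place the chosen types in one type space. Add two types of agent $i$ with utility function $u_i$, whose beliefs over the chosen types are given by $\nu^+$ and $\nu^-$.

The new types have admissible utility beliefs, and they have the same $h^{m+1}$. Let $s^+$ and $s^-$ be the strategies that they play. Then $s^+,s^-\in K_i$ and $f(s^+)>f(s^-)$. So the rectangle $(s^+,s^-;x,x';z)$ has the required property for $m+1$, with $i$ in the role of $j$.
\end{proof}

For $m=k$, the two types in Claim \ref{cl:ind} play the same strategy. This forces $\square_QG=0$, a contradiction. \qed

\end{document}
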